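\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\hK{\widehat K}
\def\hpi{\widehat\pi}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\bB{{\mathbf B}}
\def\bG{{\mathbf G}}
\def\Mat{{\rm Mat}}
\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}\medskip}
\def\Proof{\noindent{\it Proof.}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf\large Non-symmetric Cauchy kernels of Ferrers shape\\ for pairs of classical groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We attach a product kernel to every Ferrers shape and every pair of classical
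types. The non-symmetric kernels of Fu and Lascoux are special cases. We
determine all the shapes for which the kernel has an expansion of Cauchy type in
key polynomials, and we give this expansion, which is multiplicity-free in the
basis of Demazure atoms. For an arbitrary shape, the same sum of atoms is the
character of the coordinate ring of a null cone.
\end{abstract}

\section{Introduction}

The identities of Cauchy and Littlewood expand products indexed by the cells of a
rectangle in terms of characters of the classical groups. When the rectangle is
cut along a diagonal, characters are replaced by \emph{key polynomials} $K_v$
(Demazure characters) and \emph{atoms} $\hK_v$. In type $A$, Lascoux \cite{La}
proved that
\begin{equation}\label{LasA}
\prod_{i+j\le n+1}(1-x_iy_j)^{-1}=\sum_{v\in\N^n}\hK_v(\x)\,K_{v\omega}(\y),
\end{equation}
where $v\omega$ is the reverse of $v$. Fu and Lascoux \cite[Th.~6]{FL} reproved
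(\ref{LasA}) with divided differences, and obtained
\begin{equation}\label{FLBC}
\frac{\prod_{i<j}(1-x_ix_j)\prod_i(1+\beta x_i)}
{\prod_{i,j}(1-x_iy_j)\prod_{i\le j}(1-x_i/y_j)}
=\sum_{v\in\N^n}\hK_v(\x)\,K^{BC}_{-v}(\y),
\end{equation}
together with a formula of type $D$ which requires $x_n=0$.

Much more is now known in type $A$. After work on staircases and truncated
staircases \cite{AE,CK,AGL}, Feigin, Khoroshkin and Makedonskyi \cite{FKM}
extended (\ref{LasA}) to every Ferrers shape. Khoroshkin and Makedonskyi \cite{KM}
derived this extension from a Howe duality. Pena \cite{Pe} gave a bijective proof
and also treated skew shapes. In this paper we solve the problem of Ferrers shapes
for the other classical types. We allow \emph{both} sets of variables to be of type
$B$, $C$ or $D$, whereas $\x$ is always of type $A$ in \cite{FL}.

Let $\x=\{x_1,\dots,x_m\}$ have type $\spadesuit$ and $\y=\{y_1,\dots,y_n\}$ have
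type $\heartsuit$, each type being one of $B,C,D,BC$ (with rank at least $2$ in
type $D$). Type $BC$ carries an indeterminate $\beta$, one for each set of
variables; types $B$ and $C$ are its specializations $\beta=1$ and $\beta=0$.
A \emph{shape} is a partition $\eta$ whose diagram $\{(i,j):j\le\eta_i\}$ fits in
$2m$ rows and $2n$ columns. Its conjugate is $\eta'$. Indices of rows and columns
are called \emph{letters}. The \emph{opposite} of row $i$ is $\bar\imath=2m+1-i$,
and that of column $j$ is $\bar\jmath=2n+1-j$. We put $x_{\bar\imath}=1/x_i$,
$y_{\bar\jmath}=1/y_j$, and define the series in $t$
$$
\Omega_\eta=\frac{N_\eta\,N'_\eta}{\prod_{(i,j)\in\eta}(1-tx_iy_j)},\qquad
N_\eta=\prod_{\substack{i<h\\ \eta_i+\eta_h>2n}}(1-t^2x_ix_h)\prod_{\eta_i>n}\gamma(tx_i).
$$
Here $\gamma(z)=1-z^2$ if $\heartsuit=D$, and $\gamma(z)=1+\beta z$ otherwise. The
factor $N'_\eta$ is defined in the same way from $\eta',\y,m,\spadesuit$. Type $A$
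is included: it is the type of $\x$ when $\eta$ has at most $m$ rows, and of $\y$
when $\eta$ has at most $n$ columns. For $m=n$ and $t=1$, the kernels (\ref{LasA})
and (\ref{FLBC}) correspond to the shapes $(n,\dots,1)$ and $(2n,\dots,n+1)$.

For $v\in\Z^m$ and $u\in\Z^n$, put $v_{\bar\imath}=-v_i$, $u_{\bar\jmath}=-u_j$,
$\|v\|=|v_1|+\dots+|v_m|$, and
$$I_c(v)=\{i\le 2m: v_i\ge c\},\qquad J_c(u)=\{j\le 2n: u_j\ge c\}\qquad(c\ge1).$$
A set of rows and a set of columns are \emph{matched} if some bijection between
them has its graph in $\eta$. The pair $(v,u)$ is \emph{compatible} with $\eta$ if
$I_c(v)$ and $J_c(u)$ are matched for every $c\ge1$. Let
$$
S_\eta=\sum_{(v,u)\ {\rm compatible}}t^{\|v\|}\,\hK^\spadesuit_v(\x)\,\hK^\heartsuit_u(\y).
$$

For $1\le k\le l\le n$, let $\nu[k,l]$ be the number of rows whose length lies in
$[k,l]\cup[\bar l,\bar k]$. Put $\varepsilon=1$ if $\heartsuit=C$, and
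$\varepsilon=0$ otherwise. We call $\eta$ \emph{admissible} if it satisfies the
three conditions below, as well as the analogues of (A1) and (A2) for
$\eta',m,\spadesuit$.
\begin{itemize}
\item[(A0)] There is no cell $(i,j)\in\eta$ such that row $\bar\imath$ and column
$\bar\jmath$ are both non-empty.
\item[(A1)] If $k\le l\le n$ and there are rows of lengths $\bar k$ and $l$, then
$\nu[k,l]\le l-k+2$.
\item[(A2)] If $k\le n$ and there is a row of length $\bar k$, then
$\nu[k,n]\le n-k+1+\varepsilon$.
\end{itemize}

Our main result (Th.~\ref{th:main} and Th.~\ref{th:converse}) is that
$$\Omega_\eta=S_\eta\quad\text{if and only if}\quad\eta\text{ is admissible},$$
and that for the other shapes $\Omega_\eta$ has no expansion at all in terms
$t^d\hK_v(\x)K_u(\y)$ with $\|v\|=\|u\|=d$. The identity contains the three
formulas of \cite{FL} and the expansion of \cite{FKM} (Cor.~\ref{cor:park}). It
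also removes the hypothesis $x_n=0$ in type $D$, see (\ref{fullD}).

There is a statement which needs no hypothesis on $\eta$. In types $B,C,D$, the
series $S_\eta$ is always the character of the cone of matrices of shape $\eta$
with isotropic row space and column space. This comes from a filtration by sums
of Demazure modules (Th.~\ref{th:cone}), which extends the Howe duality of
\cite{KM} to all classical types. For a full rectangle with $\x$ of type $A$, the
cone is a classical null cone. Its relation with Littlewood's identities is
explained in \cite{SSW}, and its reducedness is studied in \cite{KS}.

From \cite{La,FL} we borrow the idea of creating the factors of a kernel one at a
time with divided differences. These steps do not reach all admissible shapes, and
we supplement them with two relations of inclusion--exclusion. Sections 2--4 are
elementary, given (\ref{LasA}). Sections 5 and 6 use standard monomial theory
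\cite{Li}.

\section{Weyl groups and key polynomials}

We describe the objects attached to $\y$; those attached to $\x$ are similar.
Operators act on the right. For $i<n$, $s_i$ exchanges the components $u_i,u_{i+1}$
of a vector, and $s_n$ changes the sign of $u_n$. Let $\tau=s_ns_{n-1}s_n$. The
simple reflections are $s_1,\dots,s_{n-1},\tau$ in type $D$, and $s_1,\dots,s_n$
otherwise. They permute the letters, and the variables accordingly. A vector is
\emph{dominant} if $u_1\ge\dots\ge u_n\ge0$ or, in type $D$, if
$u_1\ge\dots\ge u_{n-1}\ge|u_n|$. Each orbit in $\Z^n$ carries the Bruhat order
$\le$, with the dominant vector as least element.

The divided differences attached to $s_i$ $(i<n)$, $s_n$ and $\tau$ send $f$ to
$$
\frac{y_if-y_{i+1}f^{s_i}}{y_i-y_{i+1}},\qquad
\frac{(y_n+\beta)f-(y_n^{-1}+\beta)f^{s_n}}{y_n-y_n^{-1}},\qquad
\frac{f-y_{n-1}^{-1}y_n^{-1}f^{\tau}}{1-y_{n-1}^{-1}y_n^{-1}} .
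$$
We denote them by $\pi_s$, and put $\hpi_s=\pi_s-1$. Both families satisfy the
braid relations, and $\pi_s^2=\pi_s$ \cite[\S4]{FL}. If $\lambda$ is dominant and
$w$ is the shortest element with $\lambda w=u$, then $K_u=y^\lambda\pi_w$ and
$\hK_u=y^\lambda\hpi_w$. When $u\in\N^r$ is padded with zeros, these are the
polynomials of type $A$ in $y_1,\dots,y_r$.

We recall some standard facts. One has $K_p=\sum_{u\le p}\hK_u$. The polynomial
$\hK_u\pi_s$ equals $\hK_u+\hK_{us}$, $\hK_u$ or $0$ according as $us>u$, $us=u$ or
$us<u$. Hence, for a finite lower set $\cU\subset\Z^n$ of the Bruhat order,
\begin{equation}\label{sat}
\Bigl(\sum_{u\in\cU}\hK_u\Bigr)\pi_s=\sum_{u\in\cU\cup\,\cU s}\hK_u .
\end{equation}
In type $D$, conjugation by $s_n$ exchanges $\pi_{s_{n-1}}$ and $\pi_\tau$, so that
\begin{equation}\label{mirror}
(\hK_u)^{s_n}=\hK_{us_n}.
\end{equation}
The exponents in $y^u\pi_s$ lie on the segment from $u$ to $us$. Their norm is thus
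at most $\|u\|$, and it is strictly smaller in the terms containing $\beta$. The
atoms are unitriangular with respect to the monomials, so those with $\|u\|\le d$
form a basis of the span of the $y^u$ with $\|u\|\le d$.

Put $u[c,b]=\#\{j\in J_c(u):j>b\}$. Write $u\preceq p$ if $u[c,b]\le p[c,b]$ for
all $c\ge1$ and $b\ge0$, with equality for $b=0$. In every type $u\le p$ implies
$u\preceq p$. The converse holds outside type $D$: this is the tableau criterion
\cite[Ch.~2 and 8]{BB}.

\begin{lemma}\label{lem:key}
One has $K_p=\sum_{u\preceq p}\hK_u$ provided that, in type $D$, the vector
$[p_1,\dots,p_n]$ has no negative component, or has a zero to the right of all its
negative components.
\end{lemma}

\Proof Only the case of type $D$ with $p\notin\N^n$ is not covered by the tableau
criterion. We use induction on the Bruhat order. Suppose that $p_i<p_{i+1}$ for some
$i<n$ such that $ps_i$ still satisfies the hypothesis. The lifting property in type
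$C$ gives $\{u\preceq p\}=\cU\cup\cU s_i$ with $\cU=\{u\preceq ps_i\}$, and
(\ref{sat}) applies.

If there is no such $i$, then $p=[\dots,-a,0]$ with $a>0$. The vector
$q=p\tau=[\dots,0,a]$ is smaller and satisfies the hypothesis. The number $p[c,b]$
has a constant value $e_c$ for $n-2\le b\le n+1$. As $\tau$ only permutes the
letters $n-1,\dots,n+2$, the set $\{u\preceq p\}$ is stable under $\tau$. Moreover
$q[c,b]=p[c,b]$, except that $q[c,b]=e_c-1$ when $c\le a$ and $b\in\{n,n+1\}$.

Let $u\preceq p$ and $u\not\preceq q$. For some $c\le a$ one has $u[c,n]=e_c$, while
$u[c,n-2]\le e_c$ and $u[c,n+2]<e_c$. So $J_c(u)$ contains $n+1$ or $n+2$, and
neither $n-1$ nor $n$. This forces $u_{n-1}+u_n<0$, which cannot hold for both $u$
and $u\tau$. Thus $\{u\preceq p\}=\cU\cup\cU\tau$ with $\cU=\{u\preceq q\}$, and
(\ref{sat}) applies again. \qed

\section{Removing corners}

By Hall's theorem, two sets $I,J$ are matched if and only if $|I|=|J|$ and
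\begin{equation}\label{hall}
\delta(b):=\#\{i\in I:\eta_i>b\}-\#\{j\in J:j>b\}\ \ge 0\qquad\text{for all }b\ge0 .
\end{equation}
Therefore the set $\cC_\eta(v)$ of those $u$ for which $(v,u)$ is compatible is a
lower set. By symmetry, the compatible pairs form a lower set of the product order.

If $\eta$ has a row of length $j\ge1$, let $\eta-j$ be the shape obtained by
deleting the last cell of the last such row.

\begin{lemma}\label{lem:corner}
Let $u\in\cC_\eta(v)\setminus\cC_{\eta-j}(v)$. Then $u_j>0$. If $j\ge2$ and no row
of $\eta$ has length $j-1$, then $u_j>u_{j-1}$.
\end{lemma}

\Proof Deleting the corner $(i,j)$ only affects $\delta(j-1)$, which drops by $1$
when $i\in I$. So for some $c$ the sets $I=I_c(v)$, $J=J_c(u)$ satisfy $i\in I$ and
$\delta(j-1)=0$. Now $\delta(j)\ge0$ gives $j\in J$. Under the second hypothesis,
$\delta(j-2)\ge0$ gives $j-1\notin J$. \qed

Call column $k$ \emph{free} if $\eta'_k+\eta'_1\le2m$. In that case no column
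$j\ge k$ contributes to $N'_\eta$. If moreover $k\le n$, then $N'_\eta$ does not
involve $y_k,\dots,y_n$, and does not change when cells are deleted from the columns
$j\ge k$. The next proposition shows that $\Omega$ and $S$ obey the same recursions.

\begin{proposition}\label{pro:rel}
Let $k\le n$, suppose that column $k$ of $\eta$ is free, and let $\Phi$ stand for
either $\Omega$ or $S$.

{\rm(a)} Let $k<j\le\bar k$, with $j\ne n+1$ if $\heartsuit=D$. Suppose that there
is a row of length $j$, and none of length $j-1$ or $\bar\jmath$. If $s$ is the
simple reflection exchanging the columns $j-1$ and $j$, then
$$\Phi_\eta=\Phi_{\eta-j}\,\pi_s .$$

{\rm(b)} Let $k<n$ or $\heartsuit=C$. If there is exactly one row of length $k$ and
exactly one of length $\bar k$, then
$$\Phi_\eta=\Phi_{\eta-k}+\Phi_{\eta-\bar k}-\Phi_{(\eta-k)-\bar k}.$$

{\rm(c)} Let $\heartsuit=D$. If there is exactly one row of length $\bar n$ and none
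of length $n$, then, with $\zeta=\eta-\bar n$,
$$\Phi_\eta=\Phi_\zeta+(\Phi_\zeta)^{s_n}-\Phi_{\zeta-n}.$$
\end{proposition}

\Proof We begin with $\Omega$. The factor $N'$ is common to all the terms, and is
invariant under the reflections involved. Deleting a corner $(i,j)$ removes from $N$
the factors $1-t^2x_ix_h$ with $\eta_h=\bar\jmath$, and also $\gamma(tx_i)$ when
$j=n+1$.

The set of letters $\{1,\dots,b\}$ is stable under $s$ unless $b=j-1$ or
$b=\bar\jmath$. In case (a) we thus have $\Omega_{\eta-j}=f/(1-ay_{j-1})$, with
$a=tx_i$ and $f^s=f$. The relation follows from
$$
\frac1{1-ay_{j-1}}\,\pi_s=\frac{g}{(1-ay_{j-1})(1-ay_j)},
$$
where $g=1+\beta a$ if $j=n+1$, and $g=1$ otherwise. Relations (b) and (c) are the
identity
$$\frac{1-aa'}{(1-a)(1-a')}=\frac1{1-a}+\frac1{1-a'}-1$$
multiplied by the kernel of the smallest shape. In (b), take $a=tx_i/y_k$ and
$a'=tx_hy_k$, where $i,h$ are the two rows. In (c), take $a=tx_iy_n$ and
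$a'=tx_i/y_n$, and note that $\Omega_{\zeta-n}$ is invariant under $s_n$.

For $S$, fix $v$ and write $\cC_\eta$ for $\cC_\eta(v)$.

(a) For $b\in\{j-1,\bar\jmath\}$ no row has length $b$, so $\delta(b)\ge\delta(b-1)$.
These two values of $b$ have the same parity, hence may both be omitted from
(\ref{hall}). The remaining inequalities are invariant under $s$, so $\cC_\eta$ is
stable under $s$. If $u\in\cC_\eta$, Lemma \ref{lem:corner} shows that $u$ or $us$
lies in $\cC_{\eta-j}$. Thus $\cC_\eta=\cC_{\eta-j}\cup\cC_{\eta-j}s$, and we apply
(\ref{sat}).

(b) The two deletions affect different inequalities in (\ref{hall}), so
$\cC_{\eta-k}\cap\cC_{\eta-\bar k}=\cC_{(\eta-k)-\bar k}$. Since $u_k$ and
$u_{\bar k}$ cannot both be positive, Lemma \ref{lem:corner} gives
$\cC_{\eta-k}\cup\cC_{\eta-\bar k}=\cC_\eta$.

(c) The argument of (a) gives $\cC_\eta=\cC_\zeta\cup\cC_\zeta s_n$, and shows that
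$\cC_{\zeta-n}$ is stable under $s_n$. If $u$ and $us_n$ both lie in $\cC_\zeta$,
one of them has its $n$-th component $\le0$, and so lies in $\cC_{\zeta-n}$ by Lemma
\ref{lem:corner}. Hence $\cC_\zeta\cap\cC_\zeta s_n=\cC_{\zeta-n}$, and we conclude
with (\ref{mirror}). \qed

\section{Expansion of the kernels}

For $1\le k\le n$, we call a row of length $k$ a \emph{short row at site $k$}, and a
row of length $\bar k$ a \emph{long row at site $k$}. Thus $\nu[k,l]$ counts the
rows at the sites $k,\dots,l$. Deleting a cell moves a short row one site to the
left, and a long row one site to the right. A long row at $n$ becomes a short row at
$n$, and a short row at $1$ disappears.

\begin{lemma}\label{lem:reduce}
If $\eta$ is admissible and has a long row, then one of the relations of Proposition
\ref{pro:rel} applies to $\eta$ and involves only admissible shapes.
\end{lemma}

\Proof Let $k$ be the largest site carrying a long row. Column $\bar k$ is not
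empty, so (A0) for the cell $(\eta'_k,k)$ says that column $k$ is free. We shall
only delete cells in columns $j\ge k$. This preserves (A0). It also preserves the
conditions on $\eta'$, since they only involve columns that are not free. It remains
to check (A1) and (A2). Below, $\nu$ always refers to $\eta$.

\emph{Case 1: there is a short row at $k$.} By (A1) there are exactly two rows at
$k$, and by (A2), $k=n$ is possible only in type $C$. So (b) applies. In the three
new shapes, a violation could only come from an interval $[k',k-1]$ or $[k+1,l]$.
Such an interval now contains at most $\nu[k',k]-1$, respectively $\nu[k,l]-1$,
rows. Its bound therefore follows from the bound for $[k',k]$, respectively $[k,l]$,
in $\eta$.

\emph{Case 2: the first site $l\ge k$ carrying a short row exists, and $l>k$.}
Relation (a) applies both with $j=\bar k$ and with $j=l$. Suppose that neither
$\eta-\bar k$ nor $\eta-l$ is admissible. The first shape violates (A1) or (A2) on an
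interval $[k+1,l']$, so
$$\nu[k+1,l']\ge l'-k-1+e,$$
with $e=2$ for (A1), and $e=1+\varepsilon$, $l'=n$ for (A2). The second shape
violates (A1) on an interval $[k',l-1]$ with $k'\le k$. There are no rows strictly
between the sites $k$ and $l$, so
$$\nu[k',k]\ge l-k'+1\ge k-k'+2 .$$
Adding, we get $\nu[k',l']>l'-k'+e$, contrary to the admissibility of $\eta$.

\emph{Case 3: there is no short row at a site $\ge k$.} If $k<n$, use (a) with
$j=\bar k$. The only new interval to test is $[k+1,n]$, which contains one row. If
$k=n$ and $\heartsuit\ne D$, use (a) with $j=\bar n$. The new instances of (A1)
concern intervals $[k',n]$, and follow from (A2). If $k=n$ and $\heartsuit=D$, then
$\nu[n,n]=1$ by (A2), and (c) applies. The shape $\zeta$ is admissible for the
reason just given. In $\zeta-n$, an interval $[k',n-1]$ with a long row at $k'$
contains $\nu[k',n]\le n-k'+1$ rows, as (A1) requires. \qed

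\begin{theorem}\label{th:main}
For every pair of types and every admissible shape $\eta$,
$$
\frac{N_\eta\,N'_\eta}{\prod_{(i,j)\in\eta}(1-tx_iy_j)}
=\sum_{(v,u)\ {\rm compatible}}t^{\|v\|}\,\hK^\spadesuit_v(\x)\,\hK^\heartsuit_u(\y).
$$
\end{theorem}

\Proof We use induction on the number of cells. All the definitions are symmetric
under the exchange of rows and columns. If $\eta_1>n$ or $\eta'_1>m$, we apply Lemma
\ref{lem:reduce} or its transpose.

Otherwise all columns are free, and all shapes contained in $\eta$ are admissible.
If some $j\ge2$ is a row length while $j-1$ is not, we apply Proposition
\ref{pro:rel}(a) with $k=1$, and likewise for columns. The only shapes left are the
staircases $(r,\dots,2,1)$, $r\ge0$. For these, (\ref{hall}) says that $(v,u)$ is
compatible exactly when $v,u\in\N^r$ and $u\preceq[v_r,\dots,v_1]$. By Lemma
\ref{lem:key}, the assertion is then (\ref{LasA}). \qed

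The sum over $u$ can often be collected into a single key polynomial, by means of
the parking procedure used in type $A$ in \cite{Pe}. The rows of a set $I$ arrive
one after the other, and row $i$ takes the largest vacant letter $j\le\eta_i$, if
there is one. Exchanging two consecutive arrivals does not change the set $P(I)$ of
letters taken. So $P(I)$ is independent of the order, and increases with $I$.
Letting the longest rows come first, one sees that $I$ is matched with some set if
and only if all its rows park. The sets matched with $I$ are then the sets of the
same size which are componentwise at most $P(I)$.

Let $P$ be the set of letters taken when all the rows of $\eta$ arrive, and suppose
that $P$ contains no two opposite letters. Given $v\in\Z^m$, let the rows of
$I_1(v)$ arrive in order of decreasing $v_i$. If they all park, define
$v^\eta\in\Z^n$ by $v^\eta_j=v_i$ when row $i$ takes the letter $j$, the components
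not determined in this way being zero. Then $J_c(v^\eta)=P(I_c(v))$ for all $c$.

\begin{corollary}\label{cor:park}
Let $\eta$ be admissible, and suppose that $P$ contains no two opposite letters. If
$\heartsuit=D$ and $\eta_1>n$, suppose also that for some $e\le n$ the set $P$
contains neither $e$ nor any letter of $[\bar n,\bar e]$. Then
$$\Omega_\eta=\sum_v t^{\|v\|}\,\hK^\spadesuit_v(\x)\,K^\heartsuit_{v^\eta}(\y),$$
summed over the $v\in\Z^m$ for which $v^\eta$ is defined. If $\eta$ has at most $m$
rows, admissibility follows from the hypothesis on $P$.
\end{corollary}

\Proof The set $\cC_\eta(v)$ is $\{u\preceq v^\eta\}$ when $v^\eta$ is defined, and
is empty otherwise. So the formula follows from Theorem \ref{th:main} and Lemma
\ref{lem:key}.

For the last assertion, only (A1) and (A2) have to be checked. Every non-zero row
length belongs to $P$. If there is a long row at $k$, then $k\notin P$. The rows of
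length in $[k,\bar k]$ therefore park in this interval, and $\nu[k,n]\le n-k+1$. If
there is also a short row at $l\ge k$, then $\bar l\notin P$. The rows counted by
$\nu[k,l]$ then park in $[k,l]\cup[\bar l,\bar k]$, and $\nu[k,l]\le l-k+1$. \qed

Let us give some special cases, with $t=1$ when $\x$ is of type $A$. For shapes with
at most $m$ rows and $n$ columns, the corollary is the expansion of \cite{FKM}, in
the form given in \cite{Pe}. For $m=n$ and $\eta=(2n,\dots,n+1)$ one has
$v^\eta=-v$, and we get (\ref{FLBC}). The shape $(2n,\dots,n+2)$ gives the formula
of type $D$ of \cite{FL}. But $(2n,\dots,n+1)$ is admissible in type $D$ as well, so
that without any specialization
\begin{equation}\label{fullD}
\frac{\prod_{i\le j}(1-x_ix_j)}{\prod_{i,j}(1-x_iy_j)\prod_{i\le j}(1-x_i/y_j)}
=\sum_{v\in\N^n}\hK_v(\x)\sum_{u\preceq-v}\hK^D_u(\y).
\end{equation}

For an example with two symplectic groups, take $m=n=4$ and $\eta=(6,5,2,2,2,1)$.
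The numerator is $(1-t^2x_1x_2)(1-t^2y_1y_2)$. The corollary applies, and pairs for
instance $\hK^C_{[a,0,-b,0]}(\x)$ with $K^C_{[b,0,-a,0]}(\y)$ for $a,b\ge0$.

The sum over $u$ is not always a single key polynomial. For $\heartsuit=C$, $m=n=2$
and the admissible shape $(3,2)$, the coefficient of $\hK_{[1,2]}(\x)$ is
$K_{[1,2]}+K_{[2,-1]}-K_{[2,1]}$.

\section{Null cones}

In this section the types are $B$, $C$ or $D$, and $\eta$ is arbitrary. Let $E$ and
$F$ be the corresponding complex orthogonal or symplectic spaces. They have bases
$(e_i)$ and $(f_j)$, of weights $x_i$ and $y_j$, in which only opposite letters are
paired. In type $B$ there is one more basis vector, of weight $1$, paired with
itself. We index it by $\circ$ and place it in the middle of the order. Let $\bG$ be
the product of the two connected isometry groups, and $\bB$ its upper triangular
Borel subgroup. Pairs $(v,u)$ are weights of $\bG$.

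Let $\Mat_\eta\subset E\otimes F$ be spanned by the $e_i\otimes f_j$ whose position
is weakly above and to the left of a cell of $\eta$. Outside type $B$, these
positions are just the cells. The space $\Mat_\eta$ is stable under $\bB$, and so is
the reduced variety
$$X_\eta=\{M\in\Mat_\eta:\ \text{the row space and the column space of $M$ are isotropic}\}.$$
A \emph{placement} is a set $\rho$ of cells of $\eta$, no two of which lie in equal
or opposite rows, or in equal or opposite columns. Put
$M_\rho=\sum_{(i,j)\in\rho}e_i\otimes f_j$.

\begin{lemma}\label{lem:orbits}
The cone $X_\eta$ is the union of the orbits $\bB M_\rho$. Its dimension does not
change when a type $B$ is replaced by $C$.
\end{lemma}

\Proof Let $M\in X_\eta$ have rank $r$. By the Bruhat decomposition, $\bB$ moves its
column space and its row space to isotropic coordinate subspaces. The stabilizer of
these subspaces in $\bB$ acts on them by all pairs of invertible triangular
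matrices. It therefore moves $M$ to some $M_\rho$. The dimension of $\bB M_\rho$ is
the sum of the dimensions of two Schubert cells and of a double coset in $GL_r$.
These numbers depend only on the Weyl groups. \qed

Positive integers $d_{ij}$ on the cells of a placement define a pair $(v,u)$, by
$v_i=u_j=d_{ij}$, the components not determined in this way being zero. Such a pair
is compatible. We call it a \emph{placed pair}.

\begin{lemma}\label{lem:placed}
Every compatible pair lies below a placed pair in the Bruhat order.
\end{lemma}

\Proof Let $(v,u)$ be compatible. Park the rows of $I_1(v)$ in order of decreasing
$v_i$, allowing only the letters of $J_1(u)$. They all park, and we obtain a placed
pair $(v,p)$ with $J_1(p)=J_1(u)$ and $u\preceq p$. By the tableau criterion for the
symmetric group of $J_1(u)$, one passes from $u$ to $p$ by transpositions of letters
of $J_1(u)$, each moving the larger of two values to the larger letter. The two
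letters are never opposite. So each transposition extends to a reflection of the
Weyl group, which goes up in the Bruhat order. \qed

Let $V(\mu)$ be the irreducible $\bG$-module of highest weight $\mu$. For $z=(v,u)$
in the orbit of $\mu$, the Demazure module $D_z$ is the $\bB$-module generated by a
vector of weight $z$. Its character is $K_v(\x)K_u(\y)$. For a lower set $\cZ$ of
the orbit, put $D(\cZ)=\sum_{z\in\cZ}D_z$. We need two results of Littelmann
\cite{Li}.
\begin{itemize}
\item[(L1)] The dual $V(\mu)^*$ has a basis of weight vectors $p_a$, each index $a$
having an initial direction $\iota(a)$ in the orbit of $\mu$. The $p_a$ with
$\iota(a)\le z$ restrict to a basis of $D_z^*$, and the others vanish on $D_z$.
\item[(L2)] Regard $V(\mu+\mu')$ as a submodule of $V(\mu)\otimes V(\mu')$. The
restrictions of certain products $p_a\otimes p_b$, called standard, form a basis of
$V(\mu+\mu')^*$. If $w$ is the longest element such that $\mu w=z$, the standard
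products with $\iota(a)\le z$ restrict to a basis of $D_{(\mu+\mu')w}^*$.
\end{itemize}
By (L1), $D(\cZ)\cap D(\cZ')=D(\cZ\cap\cZ')$, and the character of $D(\cZ)$ is
$\sum_{(v,u)\in\cZ}\hK_v(\x)\hK_u(\y)$.

\begin{lemma}\label{lem:smt}
Let $\mu=\sum_c\mu_c$ be a sum of dominant weights, and $\cZ_c$ a lower set of the
orbit of $\mu_c$. Then, inside $\bigotimes_cV(\mu_c)$,
$$V(\mu)\cap\bigotimes\nolimits_cD(\cZ_c)\ \subset\ D\bigl(\{\mu w:\ \mu_cw\in\cZ_c\text{ for all }c\}\bigr).$$
\end{lemma}

\Proof Fix $c$. The left side lies in
$H=V(\mu)\cap\bigl(D(\cZ_c)\otimes V(\mu-\mu_c)\bigr)$. This space contains
$D(\cY_c)$, where $\cY_c=\{\mu w:\mu_cw\in\cZ_c\}$. The standard products with
$\iota(a)\notin\cZ_c$ vanish on $H$, so $\dim H$ is at most the number of standard
products with $\iota(a)\in\cZ_c$. Both this number and $\dim D(\cY_c)$ are sums of
contributions of the individual elements of $\cZ_c$. By (L2) they agree whenever
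$\cZ_c$ has a greatest element, hence always, by M\"obius inversion. So
$H=D(\cY_c)$, and it remains to intersect over $c$. \qed

We say that $(v,u)$ has \emph{content} $\lambda$ if the non-zero $|v_i|$, $i\le m$,
and the non-zero $|u_j|$, $j\le n$, both rearrange to the partition $\lambda$. Every
compatible pair has a content. As in \cite{KM}, we use the filtration induced by the
Cauchy decomposition of $GL(E)\times GL(F)$.

\begin{theorem}\label{th:cone}
For every shape $\eta$, the dual of the component of degree $d$ of $\C[X_\eta]$ has
a $\bB$-stable filtration indexed by the partitions $\lambda$ of $d$, with quotients
$$
\sum_{\substack{(v,u)\ {\rm compatible}\\ {\rm of\ content}\ \lambda}}D_{(v,u)}\ \subset\
\bigoplus_{\substack{\mu\ {\rm dominant}\\ {\rm of\ content}\ \lambda}}V(\mu).
$$
In particular, the graded dual of $\C[X_\eta]$ has character $S_\eta$.
\end{theorem}

\Proof The dual in question is the span $L$ of the powers $M^d$, $M\in X_\eta$, in
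$${\rm Sym}^d(E\otimes F)=\bigoplus_\lambda{\mathbb S}_\lambda E\otimes{\mathbb S}_\lambda F .$$
Order the partitions lexicographically, and let $L_{\ge\lambda}$ be the intersection
of $L$ with the sum of the components of index $\ge\lambda$. Consider the linear map
$$
\varphi:{\rm Sym}^d(E\otimes F)\to T=\bigotimes_c\bigl(\Lambda^{\lambda'_c}E\otimes\Lambda^{\lambda'_c}F\bigr),
\qquad M^d\mapsto\bigotimes_c\Lambda^{\lambda'_c}M .
$$
It commutes with $GL(E)\times GL(F)$, kills the components of index $>\lambda$, and
is injective on the component of index $\lambda$. So $L_{\ge\lambda}/L_{>\lambda}$
is isomorphic to $\Gamma=\varphi(L_{\ge\lambda})$.

For a pair of content $\lambda$, put
$\xi_{(v,u)}=\bigotimes_c(e_{I_c(v)}\otimes f_{J_c(u)})\in T$, where $e_I$ and $f_J$
denote exterior products. If the pair is a dominant weight $\mu$, the factors are
highest weight vectors, of weights $\mu_c$ say, and $\xi_\mu$ generates
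$V(\mu)\subset\bigotimes_cV(\mu_c)$. The other $\xi_{(v,u)}$ are the extremal vectors
of these modules. In type $D$ there may be two or four dominant weights $\mu$ of
content $\lambda$. Their weights $\mu_1$ are then distinct, so the corresponding
subspaces $\bigotimes_cV(\mu_c)$ of $T$ are in direct sum.

\emph{Lower bound.} Let $(v,u)$ be a placed pair of content $\lambda$, given by
$(\rho,d_{ij})$. All matrices supported on $\rho$ lie in $X_\eta$, so the monomial
$\prod_\rho(e_i\otimes f_j)^{d_{ij}}$ lies in $L$. Its weight for $GL(E)$ is a
permutation of $\lambda$, so it lies in $L_{\ge\lambda}$. There is only one way to
write the multiset $(d_{ij})$ as a sum of subsets of $\rho$ of sizes
$\lambda'_1,\lambda'_2,\dots$. Hence $\varphi$ sends the monomial to a non-zero
multiple of $\xi_{(v,u)}$. By Lemma \ref{lem:placed}, $\Gamma$ contains $D_{(v,u)}$
for every compatible pair of content $\lambda$.

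\emph{Upper bound.} A matrix $M\in X_\eta$ lies in $E_0\otimes F_0$ for some maximal
isotropic subspaces $E_0,F_0$. The component of index $\lambda$ of $M^d$ then lies in
${\mathbb S}_\lambda E_0\otimes{\mathbb S}_\lambda F_0$. Up to the action of $\bG$,
the spaces $E_0,F_0$ are $\bB$-stable coordinate subspaces. In that case
$\varphi({\mathbb S}_\lambda E_0\otimes{\mathbb S}_\lambda F_0)$ is zero, or is
generated by one of the $\xi_\mu$ under $GL(E_0)\times GL(F_0)\subset\bG$. Thus
$\Gamma\subset\bigoplus_\mu V(\mu)$.

On the other hand, $\Lambda^rM_\rho$ is a combination of vectors $e_I\otimes f_J$ in
which $I,J$ are matched and contain no opposite letters. Let $Z_r$ be the
$\bB$-module generated by all such vectors. By Lemma \ref{lem:orbits},
$\Gamma\subset\bigotimes_cZ_{\lambda'_c}$. Now $Z_r$ is a direct sum of modules
$D(\cZ)$, one for each dominant weight of content $(1^r)$, where $\cZ$ is the set of
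compatible pairs in its orbit. Applying Lemma \ref{lem:smt} to each $\mu$, we find
that $\Gamma$ lies in the sum of the $D_{(v,u)}$ for which $I_c(v)$ and $J_c(u)$ are
matched for all $c$. \qed

\section{Necessity of the conditions}

We first show that, for every shape, $S_\eta$ is the only possible expansion of
Cauchy type.

\begin{proposition}\label{pro:top}
For every pair of types and every shape, $\Omega_\eta-S_\eta$ is a combination of
terms $t^d\hK_v(\x)\hK_u(\y)$ with $\|v\|<d$ or $\|u\|<d$.
\end{proposition}

\Proof All the monomials $t^dx^vy^u$ of the two series satisfy $\|v\|,\|u\|\le d$.
By the facts recalled in Section 2, it suffices to compare the coefficients of those
with $\|v\|=\|u\|=d$. These coefficients do not involve the parameters $\beta$, so we
may assume that the types are $C$ or $D$.

A non-constant term of $N_\eta$ or $N'_\eta$ cannot contribute to such a monomial.
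Its coefficient in $\Omega_\eta$ is therefore the number of monomials of degree $d$
and weight $(v,u)$ in the cells of $\eta$. These monomials only involve cells of
$I_1(v)\times J_1(u)$. As functions on $X_\eta$ they are linearly independent, since
$X_\eta$ contains every matrix of $\Mat_\eta$ supported on $I_1(v)\times J_1(u)$. By
Theorem \ref{th:cone}, their number is also the coefficient in $S_\eta$. \qed

For example, with $\heartsuit=C$, $n=1$, $m=3$ and $\eta=(2,1,1)$, one finds
$$\Omega_\eta-S_\eta=\frac{-t^3x_1x_2x_3y_1}{(1-tx_1y_1)(1-tx_2y_1)(1-tx_3y_1)} .$$
We do not expand this remainder in general, but we can say exactly when it vanishes.
Recall that $\beta$ is an indeterminate in type $BC$.

\begin{theorem}\label{th:converse}
For every pair of types and every shape $\eta$, the following are equivalent.

{\rm(i)} The shape $\eta$ is admissible.

{\rm(ii)} $\Omega_\eta=S_\eta$.

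{\rm(iii)} $\Omega_\eta$ is a combination of terms $t^d\hK_v(\x)K_u(\y)$ with
$\|v\|=\|u\|=d$.
\end{theorem}

\Proof The key polynomials and the atoms indexed by an orbit span the same space. So
(ii) and (iii) are equivalent by Proposition \ref{pro:top}. Theorem \ref{th:main}
shows that (i) implies (ii).

Assume (ii). Specializing $\beta$ to $1$, we may suppose that the types are $B$, $C$
or $D$. Put all $x_i$ and $y_j$ equal to $1$. By Theorem \ref{th:cone}, $\dim X_\eta$
is the order of the pole of $\Omega_\eta$ at $t=1$. Neither of these two numbers
changes when $B$ is replaced by $C$ (Lemma \ref{lem:orbits}). In Steps 1--3,
$X_\eta$ denotes the cone obtained after this replacement.

Let $q_{ih}$ be the scalar product of rows $i$ and $h$. It vanishes identically on
$\Mat_\eta$ unless $\eta_i+\eta_h>2n$. So $X_\eta$ is defined by the $q_{ih}$ with
$\eta_i+\eta_h>2n$ and $i<h$ ($i\le h$ in type $D$), and by the similar quadrics for
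columns. If there are $\kappa$ quadrics in all, the specialized kernel is
$(1-t^2)^\kappa/(1-t)^{|\eta|}$. Hence $X_\eta$ has codimension $\kappa$. Call one of
the quadrics \emph{superfluous} at a point of $X_\eta$ if, near that point, it
vanishes on the common zeros of the other $\kappa-1$. By Krull's theorem this never
happens.

\emph{Step 1: condition} (A0). Put $l=2m+1-\eta'_1$ and $k=2n+1-\eta_1$. If (A0)
fails, then $(l,k)\in\eta$. After transposing if necessary, either $l>1$ or $k=l=1$.
Take $h=1$ in the first case and $h=2$ in the second. Then the product of rows $l$
and $h$ is one of our quadrics. Near the point $e_{\bar l}\otimes f_1$, the
orthogonality of the first column to all columns expresses row $l$ as a linear
combination of the rows $i>l$. The other quadrics make these rows orthogonal to row
$h$. So $q_{lh}$ is superfluous, a contradiction.

Thus (A0) holds, and by symmetry it remains to prove (A1) and (A2) for the rows. If
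there is a long row at $k$, then by (A0) the rows of length $\ge k$ have empty
opposite rows. So any of them may be used together in a placement.

\emph{Step 2: condition} (A1). Let $[k,l]$ be a minimal interval violating (A1), and
$r=l-k+1$. It contains at least $r+2$ rows. Set aside its longest long row $i$ and its
longest short row $h$; they are at the sites $k$ and $l$, so $\eta_i+\eta_h>2n$. Among
the other rows of the interval, choose the $a$ shortest short rows and the $b$
shortest long rows, with $a+b=r$.

The $g$-th shortest of these short rows is at a site $\ge k+g-1$. Otherwise its site
$s<l$ would satisfy $\nu[k,s]\ge g+1\ge s-k+3$, contrary to minimality. In the same
way, the $g$-th shortest long row is at a site $\le l-g+1$. We may therefore place
these rows in the columns $k+g-1$ and $\overline{l-g+1}$ respectively. This gives a
placement $\rho$.

Project the short rows of the interval on the coordinates $[k,l]$, and its long rows
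on the coordinates $[\bar l,\bar k]$. These are two dual spaces of dimension $r$, and
the product of a long row with a short row is the pairing of their projections. Near
$M_\rho$, the chosen rows span subspaces of dimensions $a$ and $b$. If all quadrics
other than $q_{ih}$ vanish, each of these subspaces is the annihilator of the other,
and they contain the projections of rows $h$ and $i$ respectively. So $q_{ih}$ is
superfluous, a contradiction.

\emph{Step 3: condition} (A2) \emph{for $\heartsuit=C,D$.} Suppose that (A2) fails at
$k$, and put $r=n-k+1$. By (A1), for $k\le s\le n$ there are at most $s-k+1$ short rows
at the sites $k,\dots,s$. Hence, for $g\le r$, the $g$-th shortest row of the interval
$[k,n]$ has length at least $k+g-1$. Place the $r$ shortest rows in the columns
$k,\dots,n$, and call this placement $\rho$. At least $1+\varepsilon$ rows of the
interval are not placed, among them a row $i$ of length $\bar k$.

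The products of rows of the interval depend only on their projections on the
coordinates $[k,\bar k]$, a non-degenerate space of dimension $2r$. Near $M_\rho$, the
quadrics involving a placed row force the placed rows to span a maximal isotropic
subspace of this space, and force the other projections to lie in it. In type $D$,
$q_{ii}$ is then superfluous. In type $C$ there is a second unplaced row $h$, and
$q_{ih}$ is superfluous. Both are contradictions.

\emph{Step 4: condition} (A2) \emph{for $\heartsuit=B$.} We return to the cone of the
original types. By (A0), the position $(\circ,\circ)$ does not occur in $\Mat_\eta$,
and a middle row or column is identically orthogonal to all rows or columns. Each long
row $i$ contributes a middle entry and the quadric $q_{ii}$, and
$1+tx_i=(1-t^2x_i^2)/(1-tx_i)$; the same holds for columns if $\spadesuit=B$. So
$\Omega_\eta$ has one factor $1-\text{weight}$ in the numerator for each quadric, and
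one in the denominator for each entry. The order of its pole shows that the quadrics
form a regular sequence. The quotient by their ideal therefore has the same Hilbert
series as $\C[X_\eta]$, and this ideal is radical.

Suppose that (A2) fails at $k$, and take $\rho$ and $i$ as in Step 3. On $X_\eta$, the
projections of the $r$ placed rows and of row $i$ span an isotropic subspace of a
non-degenerate space of dimension $2r+1$. The minor on these rows and on the columns
$k,\dots,n,\circ$ thus vanishes on $X_\eta$, and belongs to the ideal. But consider the
point $M_\rho+z\,e_i\otimes f_\circ$, with values in $\C[z]/(z^2)$. All the quadrics
vanish there, while the minor equals $\pm z$. This contradiction ends the proof. \qed

The argument at the beginning of Step 4 applies equally in types $C$ and $D$. For an
admissible shape in types $B,C,D$, the quadrics therefore define $X_\eta$ as a reduced
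complete intersection, and Theorem \ref{th:main} compares their Koszul complex with the
filtration of Theorem \ref{th:cone}.

\end{document}
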